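\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\s{\sigma}
\def\AA{\mathbb A}
\def\FF{\mathbb F}
\def\JJ{\mathbb J}
\def\OO{\mathbb O}
\def\ZZ{\mathbb Z}
\def\kk{\mathbf k}
\def\bb{\mathbf b}
\def\cc{\mathsf c}
\def\ce{\mathcal E}
\def\co{\mathcal O}
\def\tW{\tilde W}
\def\Sht{\mathrm{Sht}}
\def\Ig{\mathrm{Ig}}
\def\Fr{\mathrm{Fr}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\vol{\mathrm{vol}}
\def\ch{\mathrm{ch}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{Irreducible components of Igusa varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
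\keywords{Shtukas; Igusa varieties; central leaves; irreducible components.}
\subjclass[2020]{11G09, 14G35}

\begin{abstract}
For split groups over global function fields with simply connected, almost simple derived group, we prove that non-basic Igusa varieties and Kottwitz--Rapoport strata with fixed determinant are irreducible.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} A central leaf in the special fiber of a Shimura variety is a locus on which the $p$-divisible group, with its extra structure, has a fixed geometric isomorphism type. The trivializations of the $p$-divisible group form a cover of the leaf, the Igusa variety. For Siegel modular varieties, Chai and Oort \cite{CO} proved that non-supersingular leaves are irreducible and have maximal $p$-adic monodromy. This gives the discrete part of their Hecke orbit conjecture. For Shimura varieties of Hodge type, the components of Igusa varieties were determined by van Hoften and Xiao \cite{vHX} and by Kret and Shin \cite{KS}. Here we solve the corresponding problem for moduli stacks of shtukas, which also exist for exceptional groups and for non-minuscule coweights.

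Let $X$ be a smooth projective geometrically connected curve over $\FF_q$, with function field $F$, adeles $\AA$ and integral adeles $\OO$. Let $\kk$ be an algebraic closure of $\FF_q$. Put $\breve F=F\otimes_{\FF_q}\kk$ and $\breve F_v=F_v\hat\otimes_{\FF_q}\kk$, and let $\breve\AA$ be the adele ring of $\breve F$. The Frobenius $\s$ acts on these rings through $\kk$.

Let $G$ be a split reductive group over $\FF_q$ whose derived group $G'$ is simply connected and almost simple. Write $\det:G\to D=G/G'$ for the quotient map. Fix a split maximal torus $T$, with Weyl group $W$, and a Borel subgroup $B\supseteq T$. Let $S$ be a nonempty finite set of places, $\bar S$ the set of $\kk$-points above $S$, and $U=X-S$. The ring $L=\prod_{x\in S}\breve F_x$ is a product of Laurent series fields indexed by $\bar S$. We denote by $I\subseteq G(L)$ the standard Iwahori subgroup and by $\tW=\prod_{\bar S}(X_*(T)\rtimes W)$ the Iwahori--Weyl group.

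A \emph{shtuka} over a $\kk$-scheme $R$ is a $G$-bundle $\ce$ on $X\times R$, with a $B$-reduction along $S\times R$, and an isomorphism $\tau:\s^*\ce\to\ce$ over $U\times R$. For $w\in\tW$, the \emph{Kottwitz--Rapoport stratum} $\Sht^w$ classifies the shtukas for which $\tau$ has relative position $w$ along $S$. It is a smooth Deligne--Mumford stack of pure dimension $\ell(w)$, locally of finite type (see \cite{Va}, \cite{AH}).

\subsection{} Let $b\in G(L)$, and let $\bb\in G(\breve\AA)$ be $b$ at $S$ and $1$ elsewhere. The \emph{Igusa variety} $\Ig_G^b$ classifies shtukas over perfect $\kk$-schemes together with trivializations along the formal neighborhoods of all places, compatible with the $B$-reductions, under which $\tau$ becomes $\bb\s$. The analogous object $\Ig_D^{\det b}$ is empty or a torsor under $D(F)\backslash D(\AA)$.

If $b$ is basic, that is, its Newton point is central at every place of $S$, then $\Ig_G^b$ has dimension zero. In the remaining case, the results for Shimura varieties lead one to expect the following.

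\begin{conj}\label{conj}
If $b$ is not basic, then every nonempty fiber of $\det:\Ig_G^b\to\Ig_D^{\det b}$ is irreducible.
\end{conj}

Igusa varieties for shtukas were constructed by Neupert \cite{Ne}, following local work of Hartl and Viehmann \cite{HV}. Hamacher and Kim \cite{HK} counted their elliptic points, as Ng\^o and Ng\^o Dac \cite{NN} had done for the stacks of shtukas themselves. For Drinfeld modules in special characteristic, the monodromy away from $S$ was studied by Devic and Pink \cite{DP}. To our knowledge, Conjecture \ref{conj} has been open in general.

The proofs for Shimura varieties do not carry over directly. The stacks $\Sht^w$ are usually not of finite type. Their $v$-adic local systems have coefficients of characteristic $p$ and are not pure, and reducible shtukas form Hecke stable loci whose monodromy need not be reductive.

\subsection{} We prove the following, with no condition on $X$, $q$ or the type of $G'$.

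\begin{thm}\label{main}
Conjecture \ref{conj} holds.
\end{thm}

To state the consequences, fix a $D$-shtuka $\mathcal L$ over $\kk$ with full level structure outside $S$, and an open subgroup $K^S\subseteq G'(\OO^S)$. Let $Y^w$ classify the shtukas in $\Sht^w$ with an isomorphism $\det\ce\cong\mathcal L$ and a $K^S$-orbit of level structures lifting that of $\mathcal L$. If $w=s_1\cdots s_r\omega$ is a reduced expression with $\ell(\omega)=0$, the \emph{$\s$-support} of $w$ is the union of the $\Ad(\omega)\s$-orbits of the $s_i$. When it generates a finite group, $\Sht^w$ lies in the basic locus.

\begin{cor}\label{strata}
(1) If the $\s$-support of $w$ generates an infinite group, then $Y^w$ is irreducible or empty.

(2) Assume $G=G'$ and $b$ is not basic. At any $\s$-stable parahoric level $P\supseteq I$ and any level $K^S$, the central leaf of $b$ is irreducible or empty.

(3) In (2), assume further that $S\subseteq X(\FF_q)$ and that $(\lambda_x,b_x)$ is Hodge--Newton irreducible for each $x\in S$. Then the Newton stratum of $b$ in the stack of shtukas bounded by $\lambda=(\lambda_x)$ is connected or empty.
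\end{cor}

We do not address nonemptiness, or the density of Hecke orbits in a leaf.

The proof has three steps. First, a deformation along affine root directions shows that a generic shtuka of a leaf has no parabolic reduction. Second, we deduce that the monodromy away from $S$ is maximal. This adapts Chai's argument with Hecke correspondences \cite{Ch}, using theorems of Stalder and Pink in place of purity and $\ell$-adic Lie theory. Third, we bound the number of components by counting points. As in \cite{KS}, the count is compared with an automorphic trace whose leading term comes from the constant functions. By the second step it suffices to count points with sufficiently general Frobenius. Since we need only an upper bound, we use neither endoscopy nor Arthur's trace formula.

In \S\ref{pre} we describe the Igusa tower and its points. In \S\ref{proof} we prove Theorem \ref{main} and Corollary \ref{strata}, assuming one proposition for each step. These propositions are proved in \S\ref{parabolic}, \S\ref{monodromy} and \S\ref{counting}. The Appendix contains the lemmas on groups over local fields that we use.

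\section{Preliminaries}\label{pre}

\subsection{} Choose uniformizers $\varpi=(\varpi_x)_{x\in S}$. Then $G(L)$ is the group of $\kk((\varpi))$-points of an unramified group over $\FF_q((\varpi))$. Regluing along $S$ by $h\in G(L)$ identifies $\Ig_G^b$ with $\Ig_G^{h\i b\s(h)}$, compatibly with $\det$. Every $\s$-conjugacy class contains a lift of a \emph{$\s$-straight} element $w$, that is, one with $\ell(w\s(w)\cdots\s^{n-1}(w))=n\ell(w)$ for all $n$ \cite{He}. So we assume that $b=\varpi^\lambda\dot u$ lifts a $\s$-straight element $w=t^\lambda u$, where the components of $\dot u$ lie in $N_G(T)(\FF_q)$.

For sufficiently divisible $n_0$, the automorphism $\s^{n_0}$ fixes $b$ and each point of $\bar S$, and
$$b\s(b)\cdots\s^{n_0-1}(b)=\varpi^{n_0\nu},$$
where $\nu=(\nu_y)_{y\in\bar S}$ is the Newton cocharacter. Let $\nu'$ be its projection to $G'$. \emph{We assume that $b$ is not basic}, so that $\nu'\ne0$. A bar denotes the dominant conjugate. Set
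$$d=\ell(w)=\sum_{y\in\bar S}\<2\rho,\bar\nu_y\>.$$

Let $M$ be the centralizer of $\nu$, and let $I=I_+I_MI_-$ be the corresponding Iwahori decomposition. Put $\Phi=\Ad(b)\s$. Straight elements are fundamental \cite{Ni}, which means that
$$\Phi(I_M)=I_M,\qquad \Phi(I_+)\subseteq I_+,\qquad\Phi\i(I_-)\subseteq I_-.$$
The following is known (see \cite{HV}, \cite{Ne}, \cite{HK}). We recall the argument, which goes back to \cite{GHKR}.

\begin{prop}\label{torsor}
$\Ig_G^b$ is a pro-finite \'etale torsor under $I_M^\Phi\times G(\OO^S)$ over the perfection of $\Sht^w$.
\end{prop}
\begin{proof}
Outside $S$ this is Lang's theorem. At $S$, \'etale locally on a perfect base, we can write $\tau=hb\s$ with $h=h_+h_Mh_-\in I$. Changes of trivialization replace $h$ by $h_Mh_-\Phi(h_+)$ or by $\Phi\i(h_-)h_+h_M$. The maps $\Phi|_{I_+}$ and $\Phi\i|_{I_-}$ are topologically nilpotent. So successive approximation along the Moy--Prasad filtration gives $h\in I_M$, and Lang's theorem gives $h=1$ on a pro-finite \'etale cover. By the same nilpotence, a $\Phi$-fixed element of $I$ lies in $I_M$.
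\end{proof}

\subsection{} Fix a nonempty fiber $\Ig$ of $\det$. Set
$$J=G'(L)^\Phi,\qquad\JJ=J\times G'(\AA^S),\qquad K_0=(J\cap I)\times G'(\OO^S).$$
By Lang's theorem, $\det$ maps $I_M^\Phi\times G(\OO^S)$ onto $D(\OO)$, and its kernel is $K_0$. The group $D(\OO)$ acts on $\Ig_D^{\det b}$ with open orbits and finite stabilizer $D(\FF_q)$.

A \emph{level} is an open subgroup $K=K_S\times K^S$ of $K_0$ with $K^S=\prod_{v\notin S}K_v$. By the above, $\Ig/K$ is the perfection of a stack $Y_K$ which is finite \'etale over $\Sht^w$. In particular $Y_K$ is smooth of pure dimension $d$. Theorem \ref{main} asserts that every $Y_K$ is connected. The group $G'(\AA^S)$ acts on the tower $(Y_K)_K$ by regluing.

\subsection{}\label{frob} Bundles on $X_\kk$ are generically trivial. Hence, for some $e\in D(\breve\AA)$, we have $\Ig(\kk)=G'(\breve F)\backslash\mathcal X$, where
$$\mathcal X=\{g\in G(\breve\AA);\ \det g=e,\ \beta_g:=g\bb\s(g)\i\in G(\breve F)\}.$$
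The group $\JJ$ acts on $\mathcal X$ from the right.

Put $q_0=q^{n_0}$ and $k_m=\FF_{q_0^m}$. The torsor of Proposition \ref{torsor} is defined over $k_1$. Since $\beta_g\s(g)=g\bb$, we have $\s^{n_0}(g)\in G(\breve F)g\varpi^{n_0\nu}$. The central idele $\varpi^{n_0(\nu-\nu')}$ has degree zero because $\Ig\neq\emptyset$. After enlarging $n_0$, it therefore lies in $Z_G(F)z$ for some $z\in Z_G(\OO)$.

We twist the torsor by the continuous character $\mathrm{Gal}(\kk/k_1)\to Z_G(\OO)$ that cancels $z$. Frobenius then acts on $\kk$-points by $g\mapsto g\theta$, where
$$\theta=\varpi^{n_0\nu'}$$
is a central element of $J$. Thus $\Ig$, the stacks $Y_K$, the maps $Y_K\to\Sht^w$ and the Hecke action are defined over $k_1$. The twist does not change the associated $G_\ad(\OO^S)$-torsor. We may replace $n_0$ by a multiple at any time.

Taking fixed points of $\theta^m$ gives an equivalence of groupoids
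\begin{equation}\label{points}
Y_K(k_m)=G'(\breve F)\backslash\{(\pi,gK)\in G'(\breve F)\times\mathcal X/K;\ g\i\pi g\in\theta^mK\}.
\end{equation}
The Frobenius class of the $K$-torsor $\Ig$ at $z=(\pi,gK)$ is $\Fr_z=\theta^{-m}g\i\pi g$. Note that $\pi$ commutes with $\beta_g\s$. It has infinite order, as $\nu'\ne0$.

\subsection{} Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $P_1,\dots,P_r$ the corresponding maximal parabolic subgroups. Let $V_i$ be a Weyl module of $G_\ad$ whose highest weight line has stabilizer $P_i$. The degree $\mu$ of a $B$-bundle is normalized so that a character $\chi$ defines a line bundle of degree $\<\chi,\mu\>$.

By Harder's reduction theory \cite{Ha1} there is a constant $c$ with the following property. Every $G$-bundle on $X$, over $\FF_q$ or over an algebraically closed field, has a $B$-reduction with $\<\alpha_i,\mu\>\ge-c$ for all $i$. We call such a reduction \emph{good}.

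\begin{lem}\label{reduction}
There is a constant $c'$ for which the following holds. Let $\ce_1,\ce_2$ have good reductions of the same degree $\mu$. Let $\phi$ be a generic isomorphism from $\ce_1$ to $\ce_2$ whose polar divisor in $V_i$ has degree at most $n$. If $\<\alpha_i,\mu\>>n+c'$, then $\phi$ respects the induced $P_i$-reductions.
\end{lem}
\begin{proof}
Let $\chi$ be the highest weight of $V_i$. Every other weight is at most $\chi-\alpha_i$. So the quotient of $V_i(\ce_2)$ by its highest weight line is filtered by line bundles of degree at most $\<\chi-\alpha_i,\mu\>+c'$. A rational map to it from a line bundle of degree $\<\chi,\mu\>$, with at most $n$ poles, must vanish.
\end{proof}

The number of $B$-bundles over $\FF_q$ of a given good degree is bounded independently of that degree. Indeed, the line bundles attached to the positive roots have degree bounded below, so their $H^1$ has bounded dimension.

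\section{Proof of the main result}\label{proof}

We state the three propositions on which the proof rests.

\begin{prop}\label{irred}
Let $\bar\kappa$ be an algebraic closure of the function field of a connected scheme \'etale over $\Sht^w$. Then $\ce$ has no $\tau$-stable reduction to a proper parabolic subgroup over the field $\bar\kappa(X)$.
\end{prop}

\begin{cor}\label{finite}
Each $Y_K$ has finitely many connected components.
\end{cor}
\begin{proof}
At a geometric generic point, choose a good reduction of $\ce$ and pull it back to $\s^*\ce$. The poles of $\tau$ are bounded in terms of $w$. By Lemma \ref{reduction} and Proposition \ref{irred}, all $\<\alpha_i,\mu\>$ are bounded. As $\det\ce$ is fixed, all generic points lie over one quasi-compact open substack of $\mathrm{Bun}_G$. The map $Y_K\to\mathrm{Bun}_G$ is of finite type, and the claim follows.
\end{proof}

Automorphism groups of points of $Y_K$ are finite and act faithfully on the level structures at any $v\notin S$. So after shrinking $K_v$, every component of $Y_K$ contains a dense open subscheme.

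\begin{prop}\label{big}
The geometric fundamental group of each component of $Y_K$ maps onto $K^S$.
\end{prop}

For a compact group $\Gamma$, let $\mu_\Gamma$ be its Haar probability measure. Points of stacks are counted with the weights $1/|\mathrm{Aut}|$.

\begin{prop}\label{count}
For each level $K$ there is a nonempty compact open subset $C\subseteq K^S$, stable under conjugation, with the following property. Let $C_S\subseteq K_S$ be compact, open and stable under conjugation, and suppose that it consists of regular semisimple elements of $J$. Then
$$\limsup_{m\to\infty}\ q_0^{-md}\,\#\{z\in Y_K(k_m);\ \Fr_z\in C_S\times C\}\le\mu_K(C_S\times C).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We may shrink $K$ and enlarge $n_0$. So we can choose geometrically irreducible open subschemes $Z_1,\dots,Z_h$ over $k_1$, one in each component of $Y_K$. We have to show that $h=1$.

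Let $\Gamma_j\subseteq K$ be the image of the arithmetic fundamental group of $Z_j$. Let $A\subseteq K$ be compact, open and stable under conjugation. The Lang--Weil estimate and the Chebotarev theorem give
\begin{equation}\label{cheb}
\lim_{n\to\infty}\frac1n\sum_{m=1}^nq_0^{-md}\,\#\{z\in Z_j(k_m);\ \Fr_z\in A\}=\mu_{\Gamma_j}(A\cap\Gamma_j).
\end{equation}
By Proposition \ref{big}, the measure $\mu_{\Gamma_j}$ projects to $\mu_{K^S}$.

We claim that almost every element of $\Gamma_j$ has regular semisimple image in $J$. Suppose not. By Lemma \ref{null}, there are $x\in S$ and a nonempty open subset of $\Gamma_j$ on which the $x$-component is never regular semisimple. If $\Fr_z$ lies in this subset, then the element $\pi$ of \eqref{points} is not regular semisimple in $G'$. Hence neither is the $v$-component of $\Fr_z$, for any $v\notin S$. Frobenius elements are dense, so the latter holds on the whole open subset. This is impossible, because the regular semisimple elements have full measure in $K_v$.

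Now sum \eqref{cheb} over $j$ for $A=C_S\times C$, and apply Proposition \ref{count}. We get
$$\sum_{j=1}^h\mu_{\Gamma_j}((C_S\times C)\cap\Gamma_j)\le\mu_{K^S}(C).$$
Let $C_S$ exhaust the regular semisimple elements of $K_S$. By the claim, the left side tends to $h\,\mu_{K^S}(C)$. Therefore $h=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strata}]
(1) Here $w$ is arbitrary, and we use induction on $\ell(w)$. Let $s$ be a simple affine reflection. The reduction in the proof of \cite[Theorem 1.6]{DL} only inserts and forgets intermediate modifications at $\bar S$, so it applies to $Y^w$. It gives the following.

(a) If $\ell(sw\s(s))=\ell(w)$, then $Y^w$ and $Y^{sw\s(s)}$ are universally homeomorphic.

(b) If $\ell(sw\s(s))=\ell(w)-2$, then, up to universal homeomorphism, $Y^w$ is the union of an open $\mathbb G_m$-fibration over $Y^{sw}$ and a closed affine line fibration over $Y^{sw\s(s)}$.

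In (b) the closed part has dimension $\ell(w)-1$, so the open part is dense. The elements $sw\s(s)$ in (a) and $sw$ in (b) have the same $\s$-support as $w$.

By \cite{HN} and \cite[Theorem 2.3]{He}, a sequence of steps (a) leads either to an element to which (b) applies, or to an element $uw'$ of the following form. The element $w'$ is $\s$-straight, and $u$ lies in a finite standard parabolic subgroup $W_\Sigma$. Moreover, $w'$ is minimal in $W_\Sigma w'$ and $\Ad(w')\s(\Sigma)=\Sigma$. So we can assume $w=uw'$. If $w'$ were basic it would have length zero, and the $\s$-support of $w$ would lie in $\Sigma$. Hence $w'$ is not basic, and $Y^{w'}$ is connected or empty by Theorem \ref{main}.

Take a reduced expression $u=s_1\cdots s_n$. Let $\tilde Y$ classify chains $\ce_0,\dots,\ce_n$ of modifications of type $\le s_1,\dots,\le s_n$, followed by a modification of type $w'$ to $\s^*\ce_0$, with determinant and level structure as before. Like $\Sht^w$, this stack is smooth. It contains $Y^w$ as a dense open substack, and $Y^{w'}$ as the locus $\ce_0=\dots=\ce_n$.

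Fixing the underlying shtuka of parahoric level $\Sigma$ gives the smooth compactification of a classical Deligne--Lusztig variety. The finite group of Lie type permutes the components of this compactification transitively \cite{BR}, so each of them meets $Y^{w'}$. Thus $\tilde Y$ is connected or empty, and (1) follows.

(2) The central leaf is the image of $\Ig_G^b$.

(3) Let $X(\lambda,b)_P$ be the closed affine Deligne--Lusztig variety. Regluing maps $\Ig_G^b\times X(\lambda,b)_P$ onto the Newton stratum. The second factor is connected by the theorem of Chen and Nie \cite{CN}, since $\pi_1(G)=0$.
\end{proof}

\section{Parabolic reductions}\label{parabolic}

In this section we prove Proposition \ref{irred}. Suppose that there is a $\tau$-stable reduction. We can take it to be a reduction to a maximal parabolic subgroup $Q=P_i$. Put $V=V_i$.

\subsection{} The reduction equals its image under $\tau\s^*$. Iterating, we see that it is defined over a finite separable extension of the function field. So it extends to $X\times Z$ for some nonempty scheme $Z$ \'etale over $\Sht^w$. Since $Z$ is reduced, after shrinking $Z$ we can assume that its relative position to the $B$-reductions along $\bar S$ is constant, in the scheme-theoretic sense.

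Choose $z\in Z(\kk)$, and trivialize $\ce_z$ along $S$ so that $\tau=b\s$. The reduction defines a $\Phi$-stable parabolic subgroup $Q_z$ of $G_L$. Let $\mathfrak i$ and $\mathfrak q_z$ be the Lie algebras of $I$ and $Q_z$.

\begin{lem}\label{tangent}
We have $\Ad(b)\mathfrak i\subseteq\mathfrak i+\mathfrak q_z$.
\end{lem}
\begin{proof}
Let $\xi\in\Ad(b)\mathfrak i$. Over $\kk[\epsilon]$, reglue the constant family $(\ce_z,\tau)$ along $S$ by $1+\epsilon\xi$. Since $\s(\epsilon)=0$, the local form of $\tau$ becomes $(1-\epsilon\xi)b\s$, and $(1-\epsilon\xi)b\in bI(\kk[\epsilon])$. So we obtain a tangent vector of $\Sht^w$, and hence one of $Z$.

Consider the $Q$-reduction along this tangent vector. Its Frobenius pullback is constant, so by $\tau$-stability it is constant over $U$. In the new trivialization along $S$ it is therefore $(1-\epsilon\xi)Q_z$. This point of $G/Q$ is integral, and modulo $\varpi$ it is tangent to a $B$-orbit. That is, $\xi\in\mathfrak i+\mathfrak q_z$.
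\end{proof}

\subsection{} The line of $V\otimes L$ fixed by $Q_z$ is stable under $b\s$. At each point of $\bar S$ it is a subisocrystal of rank one for $\varpi^{n_0\nu}\s^{n_0}$, so it lies in a weight space of $\nu$. Thus $Q_z$ is fixed by $\nu$.

The fixed locus of $\nu$ in $G/Q$ is a disjoint union of flag varieties of $M$. Each $I_M$-orbit on its $L$-points contains exactly one point fixed by $T$. Let $Q_1\supseteq T$ be that point in the orbit of $Q_z$. Since $\Phi$ preserves $I_M$, $T$ and $Q_z$, it preserves $Q_1$. Since $I_M\subseteq I\cap bIb\i$, Lemma \ref{tangent} gives
\begin{equation}\label{roots}
\Ad(b)\mathfrak i\subseteq\mathfrak i+\mathrm{Lie}\,Q_1.
\end{equation}

Let $\chi=(\chi_y)_{y\in\bar S}$ be the weight of the line fixed by $Q_1$. Each $\chi_y$ is nonzero and trivial on the center, and the linear part of $w\s$ fixes $\chi$. We view $\chi$ as the function $(p_y)\mapsto\sum_y\<\chi_y,p_y\>$ on the apartment of $G_\ad(L)$. Then $\chi\circ w\s-\chi$ is the constant $\pm\sum_y\<\chi_y,\lambda_y\>$.

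The reduction defines a line subbundle $\mathcal N\subseteq V(\ce_z)$, and $\tau$ induces an isomorphism $\s^*\mathcal N\to\mathcal N$ over $U$. Its total order along $\bar S$ is $\sum_y\<\chi_y,\lambda_y\>$. As $\deg\s^*\mathcal N=\deg\mathcal N$, this sum is zero. Hence
\begin{equation}\label{degree}
\chi\circ w\s=\chi.
\end{equation}

\subsection{} Take a reduced expression $w=s_1\cdots s_d\omega$. Let $p_0$ be the barycenter of the base alcove, and put $p_j=s_1\cdots s_j(p_0)$. The affine root spaces of $\Ad(b)\mathfrak i$ outside $\mathfrak i$ correspond to the $d$ walls crossed by this gallery, all oriented in the same way. By \eqref{roots}, their vector parts $\alpha$ are roots of $Q_1$, so they satisfy $\<\chi,\alpha^\vee\>\ge0$. Thus the sequence $\chi(p_0),\dots,\chi(p_d)$ is monotone. Since $p_d=w\s(p_0)$, it is constant by \eqref{degree}.

It follows that the reflections $s_1,\ s_1s_2s_1,\dots$ in these walls fix $\chi$. So every $s_j$ fixes $\chi$, and then so does $\omega\s$. Therefore the whole $\s$-support of $w$ fixes $\chi$. As every $\chi_y$ is nonzero, the $\s$-support omits a vertex of each component of the affine Dynkin diagram, and it generates a finite group. Then $w\s$ acts with finite order on the apartment, which contradicts $\nu'\ne0$. This proves Proposition \ref{irred}.

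\section{Monodromy away from $S$}\label{monodromy}

In this section we prove Proposition \ref{big}.

\subsection{} Let $\kappa$ be a finitely generated field over $\FF_q$. We use two theorems on the category of $\FF_q[t]$-motives over $\kappa$ up to isogeny, in the sense of \cite{St}. This category contains every finite free $\kappa[t]$-module $N$ with an isomorphism $\s^*N\cong N$. Let $V_{\mathfrak p}$ be the rational Tate module at a prime $\mathfrak p$ other than the characteristic, and let $E$ be the completion of $\FF_q(t)$ at $\mathfrak p$.

(T1) The Galois equivariant maps $V_{\mathfrak p}(N')\to V_{\mathfrak p}(N)$ are spanned over $E$ by the morphisms $N'\to N$ (Taguchi \cite{Tag} and Tamagawa \cite{Tam}; see also \cite{St}).

(T2) If $N$ is semisimple, then so is $V_{\mathfrak p}(N)$ (Stalder \cite{St}).

\begin{lem}\label{socle}
Let $N$ be a vector bundle on $U_\kappa$ with an isomorphism $\tau:\s^*N\to N$, and let $v\notin S$. Then the socle of the Galois representation $V_v(N)$ is the Tate module of a $\tau$-stable subbundle.
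\end{lem}
\begin{proof}
Choose a separating element $t\in F$ whose set of poles is $S$. Let $\mathfrak p$ lie below $v$, and view $N$ as an $\FF_q[t]$-motive of some characteristic other than $\mathfrak p$.

By (T2), a simple submodule of $V_{\mathfrak p}(N)$ is a quotient of $V_{\mathfrak p}(N')$ for some simple subquotient $N'$ of $N$. By (T1), it lies in $V_{\mathfrak p}(\mathrm{soc}\,N)$. Using (T2) again, we get $\mathrm{soc}\,V_{\mathfrak p}(N)=V_{\mathfrak p}(\mathrm{soc}\,N)$. The subobject $\mathrm{soc}\,N$ is stable under $F$. Finally, the socles of $V_v(N)$ over $E$ and over $F_v$ agree, because $F_v/E$ is finite and separable.
\end{proof}

\subsection{} Fix $v\notin S$. Write $K=K^vK_v$ and $G_v=G'(F_v)$. We may assume that all components of $Y_K$ are defined over $k_1$. The group $G_v$ acts on
$$\Pi=\varprojlim_{K_v'}\pi_0(Y_{K^vK_v'}),$$
where the components are taken over $k_1$. Let $H$ be the stabilizer of an element of $\Pi$, lying over a component $Z$ of $Y_K$. Then $\Gamma=H\cap K_v$ is the arithmetic $v$-adic monodromy group of $Z$. So $H$ is closed, and it is cocompact by Corollary \ref{finite}.

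\begin{lem}\label{whole}
We have $H=G_v$.
\end{lem}
\begin{proof}
Shrinking $K_v$ does not change $H$. So we can assume that $Z$ is generically a scheme, with function field $\kappa$, and that the Zariski closure $\mathbf A$ of $\Gamma$ is connected. By \S\ref{frob}, Frobenius elements have infinite order, so $\mathbf A\ne1$.

By Lemma \ref{cocompact}(1), the Zariski closure $\mathbf Q$ of $H$ is a parabolic subgroup. Since $H$ commensurates $\Gamma$, the subgroup $\mathbf A$ is normal in $\mathbf Q$. If $\mathbf Q=G'$, then $\mathbf A=G'$, and Lemma \ref{cocompact}(2) applies.

Suppose that $\mathbf Q$ is proper, with unipotent radical $\mathbf U$. Then $\mathbf A$ has a nontrivial smooth connected unipotent normal subgroup. Indeed, take $[\mathbf A,\mathbf U]$ if this is nontrivial. Otherwise $\mathbf A\subseteq\mathbf U$, since the centralizer of $\mathbf U$ in the almost simple group $G'$ lies in $Z_{G'}\mathbf U$.

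Let $V$ be a nontrivial irreducible representation of $G_\ad$, and let $V_0$ be the $\Gamma$-socle of $V\otimes F_v$. The unipotent subgroup above acts trivially on $V_0$, so $0\ne V_0\ne V\otimes F_v$. As $H$ normalizes $\mathbf A$, it preserves $V_0$. Thus the reduced stabilizer of $V_0$ in $G$ is a proper parabolic subgroup. After conjugation we can take it to be a standard one, $Q$.

By Lemma \ref{socle}, $V_0$ comes from a $\tau$-stable subspace $N_0$ of the generic fiber of $V(\ce)$. Being $T$-stable does not make $V_0$ rational over $\FF_q$, so we argue with stabilizers. Consider the scheme over $\bar\kappa(X)$ of those points of $\ce/Q$ whose parabolic subgroup preserves $N_0$. The $v$-adic level structure shows that it has exactly one geometric point, and that this point is rational over the completion of $\bar\kappa(X)$ at a place above $v$. The completion is a separable extension, so the point is rational over $\bar\kappa(X)$. By uniqueness it is $\tau$-stable. This contradicts Proposition \ref{irred}.
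\end{proof}

By Lemma \ref{whole}, the $v$-adic tower over $Z$ is connected over $k_1$ and is preserved by $G_v$. Its geometric components form a torsor under a quotient of $\mathrm{Gal}(\kk/k_1)$. The action of $G_v$ on them commutes with the Galois action, so it factors through an abelian group. As $G_v$ is perfect, this action is trivial. But $K_v$ acts transitively, because $Z$ is geometrically connected. Hence the tower is geometrically connected.

We have shown that shrinking $K_v$ does not change the set of geometric components, for any $K$ and any $v\notin S$. Applying this to one place at a time proves Proposition \ref{big}.

\section{Counting points}\label{counting}

In this section we prove Proposition \ref{count}. Let $\ch:G'\to\mathfrak c$ be the adjoint quotient. For regular semisimple $\cc\in\mathfrak c(F)$, let $\gamma_\cc\in G'(F)$ be its image under the Steinberg section \cite{Ste}. The centralizer $T_\cc$ of $\gamma_\cc$ in $G'$ is a maximal torus. We fix Haar measures on $G'(\AA)$, $J$ and $T_\cc(\AA)$, and transport the last one to the centralizers of all elements above $\cc$.

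\subsection{}\label{choice} We define $C$ by conditions at finitely many distinct places $v\notin S$ with $K_v=G'(\co_v)$. Each condition has the form $\ch(\gamma_v)\in\Omega_v$, where $\Omega_v\subseteq\mathfrak c(\co_v)$ is nonempty, compact and open.

For each conjugacy class of $W$, choose a place with large residue field. At this place we require the reduction of $\gamma_v$ to be regular semisimple, with torus of the given type.

Let $\mathfrak K$ be the group of $W$-coinvariants of the coroot lattice. A coroot $\alpha^\vee$ vanishes in $\mathfrak K$ unless $\alpha$ is twice a weight. So $\mathfrak K=0$, except that $\mathfrak K=\ZZ/2$ when $G'=\mathrm{Sp}_{2r}$ with $r\ge1$. In the latter case choose one more place $v_0$. There we require $\gamma_{v_0}$ to be regular semisimple, with centralizer stably conjugate to $E^1\times\mathbb G_m^{r-1}\subseteq\mathrm{SL}_2^r$. Here $E^1$ is the norm one torus of a ramified separable quadratic extension $E/F_{v_0}$.

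Call $\cc\in\mathfrak c(F)$ \emph{general} if it lies in all the $\Omega_v$. In that case the Galois group of $T_\cc$ meets every conjugacy class of $W$, so it equals $W$. Hence $T_\cc$ is anisotropic, and Tate--Nakayama duality gives an exact sequence
\begin{equation}\label{TN}
0\to\ker^1(F,T_\cc)\to H^1(F,T_\cc)\to\bigoplus_vH^1(F_v,T_\cc)\to\mathfrak K.
\end{equation}

If $\mathfrak K\neq0$, then $H^1(F_{v_0},T_\cc)=F_{v_0}^\times/N(E^\times)$ maps isomorphically to $\mathfrak K$. So there are two conjugacy classes above $\cc$ in $G'(F_{v_0})$. They are exchanged by an element of $\mathrm{GSp}_{2r}(\co_{v_0})$ whose multiplier is a unit but not a norm. In particular, $1_{K_{v_0}}$ has the same orbital integral on both.

\subsection{} Let $O_\gamma$ denote orbital integrals, and let $SO_\cc$ be the sum of the orbital integrals over all conjugacy classes above $\cc$. Put
$$f^S=\frac{1_C}{\vol(K^S)},\qquad\varphi=\frac{1_{C_S}}{\vol(K_S)},\qquad\varphi_m(h)=\varphi(\theta^{-m}h),$$
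and for general $\cc$ put
$$\mathrm m(\cc)=\frac{|\ker^1(F,T_\cc)|}{|\mathfrak K|}\,\vol(T_\cc(F)\backslash T_\cc(\AA))\,SO_\cc(f^S).$$
For a nonnegative function $f\in C_c^\infty(G'(F_S))$, set
$$\mathcal T(f)=\int_{G'(F)\backslash G'(\AA)}\ \sum_{\gamma\in G'(F)}(f\otimes f^S)(g\i\gamma g)\,dg.$$
The next lemma is a simple case of the method of Langlands and Kottwitz (compare \cite{Ko}, \cite{NN}, \cite{HK}).

\begin{lem}\label{mass}
With sums taken over general $\cc$, we have

(1) $\mathcal T(f)=\sum_\cc\mathrm m(\cc)\,SO_\cc(f)$;

(2) $\#\{z\in Y_K(k_m);\ \Fr_z\in C_S\times C\}\le\sum_\cc\mathrm m(\cc)\,SO_\cc(\varphi_m)$.
\end{lem}
\begin{proof}
(1) Only elements $\gamma$ above general $\cc$ contribute. The conjugacy class of $\gamma$ contributes $\vol(T_\cc(F)\backslash T_\cc(\AA))\,O_\gamma(f\otimes f^S)$. The sets $H^1(F_v,G')$ are trivial, and so is $H^1(F,G')$ by \cite{Ha2}. So the rational and the adelic classes above $\cc$ are parameterized by $H^1(F,T_\cc)$ and $\bigoplus_vH^1(F_v,T_\cc)$.

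If $\mathfrak K=0$, then \eqref{TN} shows that every adelic class contains exactly $|\ker^1(F,T_\cc)|$ rational classes. If $\mathfrak K\ne0$, the adelic classes fall into pairs that differ only at $v_0$, and the two members of a pair have equal orbital integrals. One of them contains $|\ker^1(F,T_\cc)|$ rational classes, and the other contains none. This gives (1).

(2) Let $(\pi,gK)$ be one of the points to be counted, as in \eqref{points}. Since $\pi$ commutes with $\beta_g\s$, the point $\cc=\ch(\pi)$ lies in $\mathfrak c(F)$, and it is general. Tori over $\breve F$ have trivial $H^1$, so we can assume $\pi=\gamma_\cc$. Then $\beta=\beta_g$ centralizes $\gamma_\cc$, and it is well defined up to $\s$-conjugation by $T_\cc(\breve F)$.

For fixed $\beta$, the set of $g\in\mathcal X$ with $\beta_g=\beta$ is a $\JJ$-torsor. The elements $g\i\gamma_\cc g$ form a conjugacy class $\epsilon_\beta$ of $\JJ$, with centralizer $T_\cc(\AA)$. So $\beta$ contributes
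$$\vol(T_\cc(F)\backslash T_\cc(\AA))\,O_{\epsilon_\beta}(\varphi_m\otimes f^S).$$

Suppose that $\beta_1$ and $\beta_2$ both contribute. They have the same determinant, so $t=\beta_1\beta_2\i$ lies in $T_\cc(\breve F)$. They also have the same Newton cocharacter at every place. Indeed, it is zero outside $S$. At $S$ its central part is $\nu-\nu'$, and its derived part is read off from the valuations of $\gamma_\cc$, because $g\i\gamma_\cc g\in\theta^mK$. Hence, if $\s^n(t)=t$, the element $t\s(t)\cdots\s^{n-1}(t)\in T_\cc(F)$ is bounded at every place, so it has finite order. Thus $t$ defines a continuous cocycle of $\mathrm{Gal}(\breve F/F)$, and a class in $H^1(F,T_\cc)$.

The classes $\epsilon_{\beta_1}$ and $\epsilon_{\beta_2}$ agree at $v$ if and only if $t$ is trivial in $H^1(F_v,T_\cc)$. So each conjugacy class of $\JJ$ arises from at most $|\ker^1(F,T_\cc)|$ classes $\beta$. If $\mathfrak K\ne0$, then by \eqref{TN} two classes that differ only at $v_0$ cannot both arise. This gives (2).
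\end{proof}

\subsection{} Let $M'\subseteq G'(F_S)$ be the product over $x\in S$ of the standard Levi subgroups centralizing $\bar\nu'_y$, where $y$ is any point above $x$. Then $J$ is an inner form of $M'$. The element $\theta$ corresponds to the central element $a=(\varpi_x^{n_0\bar\nu'_y})_x$ of $M'$.

Let $R$ be the regular representation on $L^2(G'(F)\backslash G'(\AA))$, and let $L^2_0$ be the orthogonal complement of the constants.

\begin{lem}\label{transfer}
There are $\eta<1$ and nonnegative functions $f_m\in C_c^\infty(G'(F_S))$, for $m\ge1$, such that

(1) $SO_\cc(f_m)\ge SO_\cc(\varphi_m)$ for all regular semisimple $\cc$;

(2) $\int f_m=q_0^{md}\int\varphi$;

(3) the norm of $R(f_m)$ on $L_0^2$ is $O(\eta^mq_0^{md})$;

(4) $f_m$ is bi-invariant under a fixed compact open subgroup, and is supported in $\Omega a^m\Omega$ for a fixed compact set $\Omega$.
\end{lem}
\begin{proof}
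Let $\delta\in C_S$, with centralizer $T_\delta$ in $J$. Since $M'$ is split with simply connected derived group, $\delta$ transfers to $M'$. So there is an embedding $\iota:T_\delta\to M'$ as a maximal torus, induced by an inner twisting. It preserves roots and $\ch$, and $\iota(\theta)=a$.

Let $\Omega_\delta\subseteq T_\delta$ be a small compact open neighborhood of $\delta$, whose elements are regular and pairwise non-conjugate under the absolute Weyl group of $M'$. Conjugation identifies $J/T_\delta\times\Omega_\delta$ and $M'/\iota(T_\delta)\times\Omega_\delta$ with open subsets of $J$ and $M'$. The assertions are additive in $\varphi$. So we can replace $\varphi$ by a nonnegative test function supported in the first of these sets.

Choose a compact open subgroup $K_1\subseteq M'$ containing $\iota(\Omega_\delta)$. The second product decomposition gives a nonnegative test function $\varphi'$ on $K_1$, supported on conjugates of $\iota(\Omega_\delta)$, with
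$$O^{M'}_{\iota(t)}(\varphi')=O^J_t(\varphi)\quad\text{for }t\in\Omega_\delta.$$
By the Weyl integration formula, $\int\varphi'=\int\varphi$.

Let $K'\subseteq G'(F_S)$ be a deep Moy--Prasad subgroup at a point of the building of $M'$ fixed by $K_1$. It is normalized by $K_1$, and it has an Iwahori decomposition with respect to $M'$. Put $K_M'=K'\cap M'$. We can write
$$\varphi'=\sum_jc_j\frac{1_{\gamma_jK_M'}}{\vol(K_M')}\qquad(c_j\ge0,\ \gamma_j\in K_1),$$
and we define
$$f_m=\sum_jc_j\frac{1_{K'a^m\gamma_jK'}}{\vol(K')}.$$
Property (4) is clear. The Iwahori decomposition gives $|K'a^m\gamma_jK'/K'|=q_0^{md}$, and (2) follows. Property (3) follows from Lemma \ref{decay}.

For (1), note that at most one $t\in\Omega_\delta$ has $\ch(\theta^mt)=\cc$. This is because a Weyl group element relating two elements $\theta^mt$ preserves their valuations, so it lies in the Weyl group of $M'$. If there is no such $t$, then $SO_\cc(\varphi_m)=0$. Otherwise $SO_\cc(\varphi_m)=O_t^J(\varphi)$, and we put $\gamma=a^m\iota(t)$ and $T_\gamma=\iota(T_\delta)$. Then
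$$O_\gamma(f_m)=\sum_jc_j\sum_h\vol(T_\gamma\cap hK'h\i)\i,$$
where $h$ runs over the classes in $T_\gamma\backslash G'(F_S)/K'$ with $h\i\gamma h\in K'a^m\gamma_jK'$. The terms with $h\in M'$ and $h\i\iota(t)h\in\gamma_jK_M'$ already sum to $O^{M'}_{\iota(t)}(\varphi')$. This proves (1).
\end{proof}

\begin{lem}\label{trace}
We have $\mathcal T(f_m)\le q_0^{md}\big(\int\varphi\int f^S+o(1)\big)$ as $m\to\infty$.
\end{lem}
\begin{proof}
Choose an open subgroup $K''\subseteq G'(\OO)$ under which all $f_m\otimes f^S$ are bi-invariant. Let $\Xi_m\subseteq G'(F)\backslash G'(\AA)/K''$ be the set where the integrand of $\mathcal T(f_m)$ is nonzero.

By Lemma \ref{transfer}(4), the bundle attached to an element of $\Xi_m$ has a generic automorphism $\gamma$ with $O(m)$ poles, and $\ch(\gamma)$ is general. The centralizer of $\gamma$ is an anisotropic torus, so $\gamma$ preserves no parabolic reduction. By Lemma \ref{reduction}, a good reduction of the bundle has degree $O(m)$. The remark after that lemma now gives $|\Xi_m|=O(m^r)$.

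For $\xi\in\Xi_m$, let $e_\xi$ be its characteristic function, normalized to have $L^2$-norm one. The kernel of $R(f_m\otimes f^S)$ is constant on $\xi\times\xi$, so
$$\mathcal T(f_m)=\sum_{\xi\in\Xi_m}\<R(f_m\otimes f^S)e_\xi,e_\xi\>.$$
Decompose each $e_\xi$ along the constants and $L_0^2$. By Bessel's inequality, the constants contribute at most $\int f_m\int f^S$. By Lemma \ref{transfer}(3), the rest is $O(m^r\eta^mq_0^{md})$. We conclude by Lemma \ref{transfer}(2).
\end{proof}

By Lemma \ref{mass} and Lemma \ref{transfer}(1), the number of points in Proposition \ref{count} is at most $\mathcal T(f_m)$. Since $\int\varphi\int f^S=\mu_K(C_S\times C)$, the proposition follows from Lemma \ref{trace}.

\appendix
\section{}

We prove three lemmas on groups over local fields.

\begin{lem}\label{null}
Let $\Gamma$ be a compact subgroup of a linear algebraic group over a local field, and let $V$ be a Zariski closed subset. If $\mu_\Gamma(V\cap\Gamma)>0$, then $V$ contains a nonempty open subset of $\Gamma$.
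\end{lem}
\begin{proof}
Take an irreducible closed subset $V'\subseteq V$ of positive measure and of minimal dimension. Distinct $\Gamma$-translates of $V'$ meet in null sets, so there are only finitely many of them. Hence the stabilizer of $V'$ in $\Gamma$ is open, and $V'$ contains one of its cosets.
\end{proof}

\subsection{} Put $G_v=G'(F_v)$. We use the following two theorems.

(M) A closed non-discrete subgroup of finite covolume in $G_v$ is equal to $G_v$ (Margulis \cite[Ch.~II, \S5]{Ma}).

(P) Let $\Delta\subseteq G_\ad(F_v)$ be compact and Zariski dense. Then $\Delta$ has a minimal quasi-model. This consists of a closed subfield $E\subseteq F_v$ of finite index, an absolutely simple adjoint $E$-group $G_0$, and a purely inseparable isogeny $\psi:G_{0,F_v}\to G_\ad$ with $\Delta\subseteq\psi(G_0(E))$. It is unique up to unique isomorphism, and it is unchanged when $\Delta$ is replaced by an open subgroup. The closure of the commutator group of $\Delta$ in $G_v$ is the image of an open subgroup of $G_0^{\mathrm{sc}}(E)$ (Pink \cite[Theorem 0.2 and \S3]{Pi}).

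\begin{lem}\label{cocompact}
Let $H\subseteq G_v$ be a closed cocompact subgroup.

(1) The Zariski closure of $H$ is a parabolic subgroup.

(2) If $H$ has a Zariski dense compact open subgroup $\Gamma$, then $H=G_v$.
\end{lem}
\begin{proof}
(1) The Zariski closure is smooth, and it is the stabilizer of a rational point in some projective representation. The $G_v$-orbit of this point is compact.

A split solvable group has a fixed point in every nonempty compact invariant set of rational points of a projective space. To see this, use induction along a composition series with quotients $\mathbb G_a$ and $\mathbb G_m$, and take the limit of an orbit at infinity at each step. So the stabilizer contains a Borel subgroup.

(2) Apply (P) to the image of $\Gamma$. Each $h\in H$ conjugates an open subgroup of $\Gamma$ onto another one. By uniqueness, conjugation by $h$ comes from an $E$-automorphism of $G_0$. So the image of $H$ lies in $\psi(G_0(E))$.

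The image of $G_0^{\mathrm{sc}}(E)$ is cocompact in $G_0(E)$, and hence its image in $G_v$ is cocompact. The latter image is also closed, unimodular and non-discrete. By (M), the map $G_0^{\mathrm{sc}}(E)\to G_v$ is surjective, and therefore open. The last assertion of (P) now shows that $\Gamma$ is open in $G_v$. Thus $H$ has finite index, and $H=G_v$.
\end{proof}

\subsection{} Let $a$ and $K'$ be as in the proof of Lemma \ref{transfer}. For a compact group $A$, let $e_A$ be the projection onto the $A$-fixed vectors.

\begin{lem}\label{decay}
The norm of $e_{K'}R(a^m)e_{K'}$ on $L_0^2$ is $O(\eta^m)$ for some $\eta<1$.
\end{lem}
\begin{proof}
By the Iwahori decomposition, $e_{K'}R(a^m)e_{K'}=(e_{K'}R(a)e_{K'})^m$. So it suffices to find one exponent for which the norm is less than one.

Choose $x\in S$ at which $\nu'$ is nonzero. The representation of $G'(F_x)$ on $L_0^2$ has no almost invariant vectors. If $r\ge2$, this follows from strong approximation and property (T) \cite[Ch.~II, III]{Ma}. If $G'=\mathrm{SL}_2$, the representation is tempered, by Drinfeld's theorem \cite{Dr} and the theory of Eisenstein series.

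The group $G'(F_x)$ is compactly generated, and it is generated by the two unipotent radicals contracted by $a$ and $a\i$. Hence it is generated by compact subgroups $N_1$ and $N_2$ of these two radicals. The absence of almost invariant vectors gives $\|e_{N_1}e_{N_2}\|<1$ on $L_0^2$. For large $m$ we have $N_1\subseteq a^{-m}K'a^m$ and $N_2\subseteq a^mK'a^{-m}$, and so
\[\|e_{K'}R(a^{2m})e_{K'}\|=\|e_{a^{-m}K'a^m}\,e_{a^mK'a^{-m}}\|\le\|e_{N_1}e_{N_2}\|<1.\qedhere\]
\end{proof}

\end{document}
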